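\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title{A short route to mean field matching and TSP\\ in pseudo-dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parisi and W\"astlund proved that the cavity equation of the mean field traveling salesman problem has a unique solution, and derived from the cavity recursion the limit $2.0415\ldots$ of the optimal tour length. Their derivation relies on an exploration game and on Frieze's theorem comparing tours with 2-factors.

We give a simpler, self-contained proof that treats matching and the TSP together. One application of the chain rule shows that the truncated recursion converges geometrically, improving their bound of order $1/k$. A greedy procedure with at most one rotation per step replaces Frieze's theorem.
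\end{abstract}

\section{Introduction}
Give the edges of the complete graph $K_n$ independent lengths, uniform on $[0,1]$. We consider two problems, indexed by the degree $b$ that a vertex should have. For $b=1$ a \emph{solution} is a matching with $\lfloor n/2\rfloor$ edges, and for $b=2$ it is a tour, that is, a cycle through all $n$ vertices. In both cases a solution has $r=\lfloor bn/2\rfloor$ edges. Let $L_n$ be the minimum length of a solution.

The two problems differ analytically only in the choice of a function $T$ and its primitive $W$:
\[
\begin{array}{lll}
b=1:\quad & T(g)=e^{-g}, & W(g)=1-e^{-g},\\[2pt]
b=2: & T(g)=(1+g)e^{-g},\quad & W(g)=2-(2+g)e^{-g}.
\end{array}
\]
For $g\geq 0$, $T(g)$ is the probability that a Poisson variable of mean $g$ is less than $b$. On $[0,\infty)$ the function $T$ decreases from 1 to 0, and $W$ increases from 0 to $b$.

\subsection{The cavity predictions}
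According to M\'ezard and Parisi \cite{MP85} and Krauth and M\'ezard \cite{KM89}, one should solve
\begin{equation}\label{cavity}
G(x)=\int_{-x}^\infty T(G(y))\,dy,\qquad x\in\mathbb R,
\end{equation}
and $L_n$ should then tend to the ground state energy
\begin{equation}\label{energy}
\frac12\int_{-\infty}^\infty G(x)T(G(x))\,dx.
\end{equation}

\subsection{Earlier proofs}
Let $A(w)$ be the area of the region $\{s,t\geq 0: W(s)+W(t)<w\}$, and put
\[
L^\star=\tfrac12A(b).
\]
For matching, $L^\star=-\frac12\int_0^\infty\log(1-e^{-s})\,ds=\pi^2/12$, the limit obtained by Aldous \cite{A01}. For the TSP the region lies under the curve
\[
(1+s/2)e^{-s}+(1+t/2)e^{-t}=1,
\]
and $L^\star\approx 2.0415$ is the limit obtained by W\"astlund \cite{W10}.

Parisi and W\"astlund \cite{PW} showed that \eqref{cavity} has a unique solution and that \eqref{energy} equals $L^\star$. They also gave a second derivation of the limit of $L_n$. Its central theorem says that the effect of boundary values at depth $k$ on a truncated cavity recursion is $O(1/k)$. To get from there to $L_n$ they use the exploration game and the removal of the truncation from \cite{W09}, and the theorem of Frieze \cite{F04} that the shortest tour is asymptotically as short as the shortest 2-factor. The proof in \cite{W10} needs Frieze's theorem too.

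Khandwawala \cite{K14} has proved uniqueness in \eqref{cavity} for all degrees by a longer analysis of the iterates. For matchings on Galton--Watson trees with general weights, Kang and Liu \cite{KL26} recently gave a short proof of correlation decay, also by means of an invariant. Their main theorems are qualitative and do not concern tours.

\subsection{The present proof}
We prove uniqueness and the energy formula (Proposition~\ref{P:unique}), a stronger form of the central theorem (Theorem~\ref{T:decay}), and the convergence of $L_n$ in mean (Theorem~\ref{T:limit}). Beyond elementary probability we use only the Picard--Lindel\"of theorem and the Efron--Stein inequality.

There are three simplifications. The two coupled sequences of \cite{PW}, with their differential inequality and summation over $k$, become one sequence that contracts at every step. The game is replaced by optimizing over a finite tree. Finally, the passage to a tour or a perfect matching is done by one short greedy argument.

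Several ideas are borrowed. The conservation law behind Sections~\ref{S:cavity} and~\ref{S:recursion} is due to \cite{PW}, and Section~\ref{S:cavity} is their argument rearranged as an initial value problem. Dilution and valuations come from \cite{W09}, and the computation of the length from a local limit comes from \cite{A01}. Enclosing the optimum between even and odd iterates appears in \cite{GNS} and \cite{W09}. In Section~\ref{S:tour} we use the rotations of P\'osa \cite{P76} and the splitting of edge lengths introduced by Walkup \cite{Wa79}. See \cite{LD24} for a general treatment of patching with split lengths.

\section{The cavity equation}\label{S:cavity}
If $G'(x)=T(G(-x))$, then the pair $(s,t)=(G(x),G(-x))$ satisfies
\begin{equation}\label{ode}
s'=T(t),\qquad t'=-T(s).
\end{equation}
Along any solution of \eqref{ode}, $W(s)+W(t)$ is constant, since its derivative is $T(s)T(t)-T(t)T(s)$. If a solution runs through the whole level curve $W(s)+W(t)=w$ of the positive quadrant, then
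\begin{equation}\label{area}
\int sT(s)\,dx=-\int s\,dt=A(w).
\end{equation}

\begin{Prop}\label{P:unique}
Exactly one function $G:\mathbb R\to\mathbb R$ satisfies \eqref{cavity}, and its ground state energy \eqref{energy} is $L^\star$.
\end{Prop}

\begin{proof}
Let $\Gamma$ be the curve $W(s)+W(t)=b$, $s,t\geq0$. It crosses the diagonal at a single point $(c,c)$, and it avoids the axes because $W<b$ on $[0,\infty)$. A solution of \eqref{ode} that meets $\Gamma$ therefore stays on $\Gamma$. Its speed is bounded there, so it exists for all $x$.

Suppose that $G$ satisfies \eqref{cavity}. Then $G$ is continuous, $G'(x)=T(G(-x))$ and $G(-\infty)=0$. As $x\to\infty$ it follows that $G'(x)\to1$ and $G(x)\to\infty$. Hence the conserved quantity equals $b$. For large $x$ both $G(x)$ and $G(-x)=\int_x^\infty T(G(y))\,dy$ are positive. Thus $(G(x),G(-x))$ lies on $\Gamma$, and is the unique solution of \eqref{ode} that is at $(c,c)$ when $x=0$.

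Conversely, let $(s,t)$ be that solution. The pair $(t(-x),s(-x))$ solves the same initial value problem, so $t(x)=s(-x)$. For $x\geq0$ we have $t\leq c$ and $s'\geq T(c)$. Therefore $s\to\infty$ as $x\to\infty$, which on $\Gamma$ forces $t\to0$. So $s(-\infty)=0$, and integrating $s'(x)=T(s(-x))$ gives \eqref{cavity} for $G=s$. The solution runs through all of $\Gamma$, and \eqref{area} gives the energy.
\end{proof}

\section{Convergence of the cavity recursion}\label{S:recursion}
\subsection{Valuations on a tree}
Fix $\lambda>0$ and let $I=[-\lambda/2,\lambda/2]$. Consider the Galton--Watson tree in which the lengths of the edges from a vertex to its children form a rate 1 Poisson process on $[0,\lambda]$. Values in $I$ assigned at depth $k$ are passed towards the root by the rule
\begin{equation}\label{rule}
f(v)=\min\bigl(\lambda/2,\ {\rm min}_b(\ell_i-f(v_i))\bigr).
\end{equation}
Here $\ell_i$ is the length of the edge from $v$ to its child $v_i$, and $\min_b$ is the $b$th smallest term, or $+\infty$ if there are fewer than $b$ terms. All values stay in $I$.

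The rule reverses order. Hence the smallest and largest possible root values, called $f_A^{(k)}$ and $f_B^{(k)}$ as in \cite{PW}, come from the two constant assignments $\pm\lambda/2$. Let $f_k$ be the root value when depth $k$ is assigned $-\lambda/2$. Assigning $-\lambda/2$ at depth $k+1$ produces $\lambda/2$ throughout depth $k$. Consequently
\[
(f_A^{(k)},f_B^{(k)})=
\begin{cases}(f_k,f_{k+1})& \text{for even $k$},\\ (f_{k+1},f_k)&\text{for odd $k$}.\end{cases}
\]

Define continuous functions on $I$ by $F_0=0$ and
\begin{equation}\label{iteration}
G_k(x)=\int_{-x}^{\lambda/2}F_k(y)\,dy,\qquad F_{k+1}(x)=T(G_k(x)).
\end{equation}
Then $P(f_k\geq x)=F_k(x)$ for $-\lambda/2<x\leq\lambda/2$. Indeed, $f_{k+1}\geq x$ means that fewer than $b$ children of the root have $\ell_i-f(v_i)<x$. By induction their number is Poisson with mean $\int_0^\lambda P(f_k>\ell-x)\,d\ell=G_k(x)$.

\subsection{A contraction}
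\begin{Thm}\label{T:decay}
For all $k\geq0$,
\[
E\left[f_B^{(k)}-f_A^{(k)}\right]\leq\lambda\,(1-T(\lambda))^k.
\]
\end{Thm}

\begin{proof}
Put $m_k=\int_IF_k=\lambda/2+Ef_k\in[0,\lambda]$. The expectation in question is $d_k=|m_{k+1}-m_k|$. The iteration \eqref{iteration} reverses order, and $0=F_0\leq F_2\leq F_1=1$. Hence $F_{k+1}-F_k$ has constant sign, and $F_{k+2}$ lies between $F_k$ and $F_{k+1}$. This gives $\int_I|F_{k+2}-F_k|=d_k-d_{k+1}$.

The function $G_k$ goes from 0 to $m_k$ with derivative $F_k(-x)$. By the chain rule,
\[
W(m_k)=\int_IT(G_k(x))G_k'(x)\,dx=\int_IF_{k+1}(x)F_k(-x)\,dx.
\]
Replace $x$ by $-x$, and subtract from the same identity for $k+1$:
\[
W(m_{k+1})-W(m_k)=\int_IF_{k+1}(-x)\bigl(F_{k+2}(x)-F_k(x)\bigr)\,dx.
\]
Since $W'\geq T(\lambda)$ on $[0,\lambda]$ and $0\leq F_{k+1}\leq1$, we get
\[
T(\lambda)\,d_k\leq d_k-d_{k+1}.
\]
As $d_0=\lambda$, the theorem follows.
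\end{proof}

For $0\leq p\leq 1$ we have $(k+1)p(1-p)^k\leq\sum_{i=0}^k p(1-p)^i\leq1$. Taking $p=T(\lambda)$, we see that our bound is at most $\lambda e^\lambda/(k+1)$ for matching and at most $e^\lambda/(k+1)$ for the TSP. These are the bounds of Theorem~3.3 and Proposition~5.1 of \cite{PW}.

\subsection{The limit of large depth}
A prime on a random variable will denote an independent copy.

\begin{Prop}\label{P:area}
The limit $L^\star_\lambda=\lim_{k\to\infty}\frac14E(f_k+f_k')_+^2$ exists, and $L^\star_\lambda\to L^\star$ as $\lambda\to\infty$.
\end{Prop}

\begin{proof}
By Theorem~\ref{T:decay}, $\sum_k\int_I|F_{k+1}-F_k|<\infty$. So $G_k$ converges uniformly to some $G$, $F_k$ converges uniformly to $T(G)$, and
\[
G(x)=\int_{-x}^{\lambda/2}T(G(y))\,dy\qquad(x\in I).
\]
Put $m=G(\lambda/2)$. The pair $(G(x),G(-x))$ solves \eqref{ode} on $I$ and runs from $(0,m)$ to $(m,0)$.

The triangle $\{x\leq f_k,\ y\leq f_k',\ x+y>0\}$ lies in $I^2$ and has area $\frac12(f_k+f_k')_+^2$. Taking expectations and using \eqref{area},
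\[
\tfrac12E(f_k+f_k')_+^2=\int_IF_kG_k\longrightarrow\int_IG\,T(G)=A(W(m)).
\]
Finally, $m=\int_IT(G)\geq\lambda T(m)$ forces $m\to\infty$ as $\lambda\to\infty$. Then $A(W(m))\to A(b)$ by monotone convergence.
\end{proof}

\section{The diluted optimum}
From now on the edge lengths $\ell_e$ of $K_n$ are uniform on $[0,n]$, so that the shortest solution has length $nL_n$. We write $\ell(M)$ for the total length of an edge set $M$. A \emph{$b$-matching} is an edge set with all degrees at most $b$. The diluted problem charges $\lambda$ for each missing edge:
\[
C_n=\min_M\bigl(\ell(M)+\lambda(r-|M|)\bigr),
\]
the minimum being over all $b$-matchings. Since a solution is a $b$-matching with $r$ edges, $C_n\leq nL_n$.

Let $M$ denote the almost surely unique minimizer. It is the $b$-matching of maximum total \emph{weight}, where $e$ has weight $\lambda-\ell_e$. In particular it uses only \emph{short} edges, those with $\ell_e<\lambda$.

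\begin{Prop}\label{P:diluted}
For fixed $\lambda$, $E\ell(M)/n\to L^\star_\lambda$ as $n\to\infty$.
\end{Prop}

\begin{proof}
We first solve the problem on a finite rooted tree. Let $g(v)$ be the loss in the maximum weight of the subtree below $v$ when the degree allowed at $v$ drops from $b$ to $b-1$. Using the edge to a child $v_i$ gains $\lambda-\ell_i-g(v_i)$, regardless of the choices for the other children. So $g(v)$ is the $b$th largest of these gains, or 0 if fewer than $b$ are positive. In other words, $f=\lambda/2-g$ obeys \eqref{rule}, with $f=\lambda/2$ at the leaves. If an edge of length $z$ joins the roots $u,v$ of two such trees, using it gains $\lambda-z-g(u)-g(v)=f(u)+f(v)-z$.

Now fix $k\geq1$ and an edge $e=uv$ of $K_n$, and condition on $\ell_e=z<\lambda$. In the graph of short edges other than $e$, let $B$ be the subgraph induced by the vertices within distance $k$ of $\{u,v\}$. Explore $B$ breadth first. Each explored vertex has a binomial number of new neighbors, which is asymptotically Poisson$(\lambda)$, at independent distances uniform on $[0,\lambda]$. The number of vertices found is bounded in probability, so the chance of a further short edge among them tends to 0. Thus, outside an event of probability $o(1)$ not depending on $z$, we can identify $B$ with the first $k$ levels of two independent copies of the tree of Section~\ref{S:recursion}.

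The edges of $M$ outside $B+e$ can touch $B$ only at depth $k$. Delete from $B$ the vertices that have $b$ such edges, and call the result $B'$. Each remaining vertex of depth $k$ is a leaf with room for one more edge. Hence every $b$-matching of the tree $B'+e$ is compatible with the part of $M$ outside $B+e$, and $M$ must be optimal on $B'+e$. Therefore $e\in M$ if $z<f(u)+f(v)$ and $e\notin M$ if $z>f(u)+f(v)$, with $f$ computed in $B'$.

In \eqref{rule}, deleting a child has the same effect as giving it the value $-\lambda/2$. So $f(u)$ and $f(v)$ arise from some assignment of values at depth $k$ of $B$, and each lies between the $f_A^{(k)}$ and the $f_B^{(k)}$ of its tree. It follows that
\[
P\bigl(z<f_A^{(k)}+f_A^{(k)\prime}\bigr)-o(1)\leq P(e\in M\mid\ell_e=z)\leq P\bigl(z\leq f_B^{(k)}+f_B^{(k)\prime}\bigr)+o(1).
\]
Since
\[
\frac{E\ell(M)}n=\frac{n-1}{2n}\int_0^\lambda z\,P(e\in M\mid\ell_e=z)\,dz,
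\]
all limit points of $E\ell(M)/n$ lie between $\frac14E(f_k+f_k')_+^2$ and $\frac14E(f_{k+1}+f_{k+1}')_+^2$. Now let $k\to\infty$ and apply Proposition~\ref{P:area}.
\end{proof}

\section{The tour and the perfect matching}\label{S:tour}
\subsection{Completing a partial solution}
A \emph{partial solution} $Q$ is a matching if $b=1$, and a system of vertex-disjoint paths covering all vertices if $b=2$. A single vertex counts as a path. We say that $Q$ \emph{lacks} $r-|Q|$ edges. For $b=2$ this is the number of paths. We assume $n\geq3$.

We will complete $Q$ using fresh randomness. Give each vertex three \emph{lists}, each of which quotes a price for every edge at that vertex. All prices are independent and uniform on $[0,n]$. Let $\xi_e$ be the least of the six prices of $e$.

\begin{Prop}\label{P:patch}
If a fixed partial solution $Q$ lacks $h$ edges, then there is a solution $S$, depending on the lists, with $E\,\xi(S\setminus Q)\leq40\sqrt{hn}$.
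\end{Prop}

\begin{proof}
We gain one edge at a time, and never open a list twice. Since $\sum_{j\leq h}j^{-1/2}\leq2\sqrt h$, it is enough to spend at most $20\sqrt{n/j}$ in expectation on the step where $j$ edges are lacking. Recall that the $i$th smallest of $N$ fresh prices has mean $in/(N+1)$.

Call a vertex \emph{loose} if its degree is less than $b$. When $j\geq1$ edges are lacking, a loose vertex has at least $j/2$ \emph{targets}, meaning vertices to which it can be joined to gain an edge. For $b=1$ these are the other unmatched vertices. For $b=2$ they are the ends of the other paths or, when $j=1$, the other end of its own path.

Each step starts by choosing a loose vertex $u$ and opening one of its first two lists. The step will raise the degree of $u$ and lower no degree. Thus a vertex is chosen at most twice, and an unopened list is always available.

If $j>n/100$, we buy the cheapest edge from $u$ to a target. The expected price is at most $2n/j\leq20\sqrt{n/j}$.

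Suppose that $j\leq n/100$. For $b=1$, let $x^-$ be the vertex matched to $x$. For $b=2$, direct the paths so that $u$ comes last on its own path, and let $x^-$ be the predecessor of $x$. The map $x\mapsto x^-$ is injective, never takes the value $u$, and is defined for all but at most $3j$ vertices. By \emph{rotating at $x$} we mean replacing the edge $x^-x$ by $x^-u$ (which changes nothing if $x=u$). The result is a partial solution that still lacks $j$ edges, and in which $x$ is loose.

Call $x$ \emph{available} if $x^-$ is defined and the third list of $x$ is unopened. Put $a_j=\lceil\sqrt{n/j}\,\rceil\leq2\sqrt{n/j}$, and proceed as follows.
\begin{enumerate}
\item Select the $a_j$ available vertices $x$ for which $ux^-$ is cheapest on the list just opened at $u$.
\item Open their third lists. Find the cheapest quoted edge $xy$ such that $x$ is selected and $y$ would be a target of $x$ after rotating at $x$.
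\item Buy $ux^-$ and $xy$, rotate at $x$, and add $xy$.
\end{enumerate}
All steps together open at most $\sum_{j\leq n/100}a_j\leq0.4n$ third lists, and $3j\leq0.03n$. So at least $n/2+a_j$ vertices are available when the step begins, and the expected price of $ux^-$ is at most $2a_j$. The edge $xy$ has the least of at least $a_jj/2$ fresh prices, so its expected price is at most $2n/(a_jj)$. The sum is at most $6\sqrt{n/j}$.

After the step with $j=1$ we have a solution $S$, and every edge of $S\setminus Q$ has been bought.
\end{proof}

\subsection{Removing the dilution}
\begin{Thm}\label{T:limit}
For both matching and the TSP, $E|L_n-L^\star|\to0$ as $n\to\infty$.
\end{Thm}

\begin{proof}
Take the lists independent of the lengths, and let $0<\delta<1$. The variables $\min(\ell_e/(1-\delta),\,6\xi_e/\delta)$ are independent. By the union bound, each is at most $z$ with probability at most $z/n$. They therefore dominate the uniform lengths stochastically, and the shortest solution with respect to them has mean at least $nEL_n$. Let $Q$ be a partial solution determined by the lengths $\ell_e$, lacking $h$ edges. Proposition~\ref{P:patch} and Jensen's inequality give
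\begin{equation}\label{split}
EL_n\leq\frac{E\ell(Q)}{(1-\delta)n}+\frac{240}{\delta}\sqrt{\frac{Eh}n}.
\end{equation}

First take $Q$ empty and let $\delta\to1$. This shows that $EL_n\leq240$, and hence that $\lambda E(r-|M|)\leq EC_n\leq240n$.

Next let $Q$ be $M$ with one edge removed from each cycle. For every $i$, at most $n/i$ cycles of $M$ have more than $i$ edges, while the expected number of cycles consisting of at most $i$ short edges is at most $\lambda^3+\dots+\lambda^i$. So $M$ has $o(n)$ cycles in expectation, and $Eh\leq240n/\lambda+o(n)$. From $\ell(M)\leq C_n\leq nL_n$, Proposition~\ref{P:diluted} and \eqref{split}, we obtain
\[
L^\star_\lambda\leq\liminf EL_n\leq\limsup EL_n\leq\frac{L^\star_\lambda}{1-\delta}+\frac{240}\delta\sqrt{\frac{240}\lambda}.
\]
Letting $\lambda\to\infty$ and then $\delta\to0$ proves that $EL_n\to L^\star\leq 240$.

It remains to show concentration. The Efron--Stein inequality \cite{ES81,St86} bounds the variance of a function of independent variables by half the sum, over the variables, of the mean square change when that variable is resampled. Resampling one length changes $C_n$ by at most $\lambda$, and not at all unless the old or the new edge is short. Thus
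\[
\operatorname{Var}C_n\leq\frac12\binom n2\lambda^2\cdot\frac{2\lambda}n\leq\lambda^3n.
\]
Because $L_n-C_n/n\geq0$, it follows that
\[
E|L_n-EL_n|\leq2E(L_n-C_n/n)+\sqrt{\lambda^3/n}\leq2(L^\star-L^\star_\lambda)+o(1).
\]
Since $\lambda$ is arbitrary, the proof is complete.
\end{proof}

For $b=2$, the length of the shortest 2-factor lies between $C_n$ and $nL_n$. The asymptotic equality of the 2-factor and the tour, which the earlier proofs take from \cite{F04}, is therefore a consequence of the argument.

\begin{thebibliography}{99}

\bibitem{A01} D.~Aldous, The $\zeta(2)$ limit in the random assignment problem, \emph{Random Structures Algorithms} 18 (2001), 381--418.

\bibitem{ES81} B.~Efron and C.~Stein, The jackknife estimate of variance, \emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{F04} A.~Frieze, On random symmetric travelling salesman problems, \emph{Math. Oper. Res.} 29 (2004), 878--890.

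\bibitem{GNS} D.~Gamarnik, T.~Nowicki and G.~Swirszcz, Maximum weight independent sets and matchings in sparse random graphs. Exact results using the local weak convergence method, \emph{Random Structures Algorithms} 28 (2006), 76--106.

\bibitem{KL26} M.~Kang and M.~Liu, Uniqueness and locality of the ground state of the disordered monomer-dimer models on independently weighted unimodular Bienaym\'e-Galton-Watson trees, arXiv:2603.19003.

\bibitem{K14} M.~Khandwawala, Solutions to recursive distributional equations for the mean-field TSP and related problems, arXiv:1405.1316.

\bibitem{KM89} W.~Krauth and M.~M\'ezard, The cavity method and the travelling-salesman problem, \emph{Europhys. Lett.} 8 (1989), 213--218.

\bibitem{LD24} J.~Larsson Danielsson, A concentration inequality for random combinatorial optimisation problems, arXiv:2407.12672.

\bibitem{MP85} M.~M\'ezard and G.~Parisi, Replicas and optimization, \emph{J. Physique Lett.} 46 (1985), 771--778.

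\bibitem{PW} G.~Parisi and J.~W\"astlund, Mean field matching and TSP in pseudo-dimension 1, arXiv:1801.00034.

\bibitem{P76} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{St86} J.~M.~Steele, An Efron--Stein inequality for nonsymmetric statistics, \emph{Ann. Statist.} 14 (1986), 753--758.

\bibitem{Wa79} D.~W.~Walkup, On the expected value of a random assignment problem, \emph{SIAM J. Comput.} 8 (1979), 440--442.

\bibitem{W09} J.~W\"astlund, Replica symmetry and combinatorial optimization, arXiv:0908.1920.

\bibitem{W10} J.~W\"astlund, The mean field traveling salesman and related problems, \emph{Acta Math.} 204 (2010), 91--150.

\end{thebibliography}

\end{document}
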